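# The Pre-Log Region of Non-Coherent Multiple-Access Channels with Unequal Doppler Spreads

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider the non-coherent multiple-input multiple-output (MIMO) multiple-access channel with stationary, bandlimited Gaussian fading, where each user has its own Doppler spread. For two users with $n_1$ and $n_2$ antennas, sufficiently slow fading, and more than $n_1+n_2$ receive antennas, we determine the capacity pre-log region. It is given by $d_1\le n_1$ and $d_2\le n_2(1-\nu d_1)$, where the first user's Doppler spread exceeds the second's by $\nu$. The price of not knowing the fading thus depends only on the difference of the spreads, and slowing a user down can shrink the region. Under similar conditions we find the sum pre-log for any number of users. It equals the number of transmit antennas minus the sum of the Doppler differences over all pairs of them. Finally, for arbitrary numbers of users and antennas, we determine the whole region up to an error quadratic in the largest spread.

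## I. Introduction

A receiver that knows the fading can separate as many data streams as it has antennas [2]. Without this knowledge, the capacity pre-log, i.e., the growth rate of capacity with the logarithm of the signal-to-noise ratio (SNR), depends on how the fading varies. For stationary Gaussian fading whose spectrum occupies a set of measure $\mu$, Lapidoth [3] showed that the peak-limited single-antenna pre-log is $1-\mu$. Koch and Lapidoth [4] treated several transmit antennas. Etkin and Tse [5] proved the MIMO lower bound $m(1-m\mu)$, where $m$ is the smaller of the two antenna numbers.

Asyhari, Koch and Guillén i Fàbregas [1] showed that, for bandlimited fading, pilots and nearest neighbor decoding attain this bound up to a rounding of $1/\mu$. They also derived an achievable pre-log region for the two-user multiple-access channel (MAC), and identified the capacity pre-log region when every terminal has one antenna. To our knowledge, the region has not been determined for a multiple-antenna receiver.

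More is known for block fading. Ngo, Yang and Guillaud [6] found the region for two single-antenna users, and Fadel and Nosratinia [7] obtained bounds for unequal coherence times. Morgenshtern *et al.* [8] and Koliander *et al.* [9] showed that extra receive antennas reduce the cost of channel uncertainty when the fading varies within a block. In [8], this cost vanishes for long blocks, and the stationary case is posed as an open problem.

In this paper, we study the stationary MAC of [1] with users that may move at different speeds. We show that part of the cost of channel uncertainty survives any number of receive antennas, and we compute it. Each stream of a faster user takes from each antenna of a slower user a pre-log equal to the difference of their Doppler spreads. For slow fading, a single extra receive antenna removes all other losses.

The loss is caused by a triangular ambiguity. Its algebraic form is familiar from minimal polynomial bases [10] and from blind identification of filters of unequal lengths [11]. The main difficulty is to show that no code can evade it. We do so with a new inequality between the entropy of a signal and a block Toeplitz determinant (Lemma 4), proved by two-part coding in the spirit of Rissanen [12]. Our achievability proof borrows the use of Jacobians, Bézout's theorem and subharmonicity from [9]. Unlike there, all estimates must be uniform in the block length.

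Section II introduces the model and the scheme. Section III states and discusses the results, Sections IV–VI prove them, and Section VII concludes.

## II. System Model and Transmission Scheme

There are $K$ users. User $s$ has $n_s$ antennas, $n_{\rm t}=\sum_s n_s$, and the receiver has $n_{\rm r}$ antennas. The time-$k$ output is

$$Y_k=\sum_{s=1}^K \mathbb H_{s,k}\,x_{s,k}+Z_k . \tag{1}$$

The noise is i.i.d. $\mathcal{CN}(0,I)$. The average power of User $s$ is at most $n_s\rho$, where $\rho$ is the SNR. There is no feedback, and the terminals know only the law of the fading.

The entries of the fading matrices are independent, unit-variance, stationary, circularly-symmetric Gaussian processes, independent of the noise and the inputs. Those of User $s$ have a spectral density $f_s$ that is positive on $[-\mu_s/2,\mu_s/2]$ and zero elsewhere. We call $\mu_s$ the *Doppler spread*; it is $2\lambda_D$ in the notation of [1]. We order the users so that $1>\mu_1\ge\dots\ge\mu_K>0$, and we put

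$$\sigma=\sum_s n_s\mu_s,\qquad \nu_{vs}=\max(\mu_v-\mu_s,0).$$

The transmission scheme uses no pilots. User $s$ activates $m_s\le n_s$ antennas and draws an i.i.d. Gaussian codebook. Let $X$ and $Y$ denote the inputs and outputs over $n$ channel uses. For every $n$, all rates satisfying

$$\sum_{s\in\mathcal U}R_s<\frac1n I(X_{\mathcal U};Y\mid X_{\mathcal U^c}) \tag{2}$$

for each nonempty set $\mathcal U$ of active users are achievable.

To see this, let the decoder cut the codewords into segments of length $n$. For each $\mathcal U$, it sums $\log\frac{p(Y|X)}{p(Y|X_{\mathcal U^c})}$ over the segments and compares the sum with a threshold. The fading is mixing, so the ergodic theorem applies to the transmitted messages. For messages that are wrong exactly on $\mathcal U$, the exponential of the sum has mean one. Markov's inequality and the union bound then give (2).

## III. The Pre-Log Region

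The *capacity pre-log region* $\mathcal D$ consists of all $d\in[0,\infty)^K$ for which there are achievable rates with $\liminf_{\rho\to\infty}R_s(\rho)/\log\rho\ge d_s$ for every $s$. By time sharing, $\mathcal D$ is convex.

Our exact results assume that one of the following holds:

$$n_{\rm r}\ge n_{\rm t}+1\ \text{ and }\ \sigma\le\frac1{n_{\rm t}+1};\qquad\text{or}\qquad \sigma<1\ \text{ and }\ n_{\rm r}\ge n_{\rm t}+\frac{n_{\rm t}}{1-\sigma}. \tag{3}$$

The first theorem covers, in particular, the two-user MAC.

**Theorem 1.** *Suppose that the Doppler spreads take two values that differ by $\nu$. Let $\mathcal F$ be the set of users with the larger spread, and let them have $n_{\mathcal F}$ antennas in total. Assume (3), and assume that $n_{\mathcal F}=1$ or $\nu\le1/(2n_{\mathcal F}+1)$. Then $\mathcal D$ is the set of $d\ge0$ satisfying*

$$d_s\le n_s\quad(s\in\mathcal F),\qquad d_s\le n_s\Big(1-\nu\sum_{v\in\mathcal F}d_v\Big)\quad(s\notin\mathcal F). \tag{4}$$

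*Proof:* See Section IV. ∎

**Theorem 2.** *Assume (3) and $\mu_1-\mu_K\le1/(2n_{\rm t}-1)$. Then*

$$\max_{d\in\mathcal D}\sum_s d_s=n_{\rm t}-\sum_{v<s}n_vn_s\,|\mu_v-\mu_s| . \tag{5}$$

*The only maximizer is $d_s^*=n_s(1-\sum_v n_v\nu_{vs})$. The right-hand side of (5) is also the capacity pre-log when the transmitters cooperate.*

*Proof:* See Section V. ∎

**Theorem 3.** *For arbitrary numbers of users and antennas, let $\mathcal P$ be the set of $d\ge0$ satisfying*

$$d_s\le n_s\Big(1-\sum_v\nu_{vs}d_v\Big)\quad\text{for all }s,\qquad \sum_s d_s\le n_{\rm r}\Big(1-\sum_s\mu_sd_s\Big). \tag{6}$$

*The Hausdorff distance between $\mathcal D$ and $\mathcal P$ is at most $C\mu_1^2$, where $C$ depends only on $n_{\rm t}$ and $n_{\rm r}$.*

*Proof:* See Section VI. ∎

**Remark 1.** Condition (3) is used only for achievability. The upper bounds in Theorems 1 and 2 hold for every $n_{\rm r}$.

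### A. Slower Fading Can Reduce the Pre-Log

Consider two single-antenna users with $\mu_1>\mu_2$. For any sequence $u$ of spectral width $\mu_1-\mu_2$, the signal at receive antenna $r$ can be written as

$$H_{r1}x_1+H_{r2}x_2=(H_{r1}-uH_{r2})\,x_1+H_{r2}\,(x_2+ux_1).$$

The sequence $H_{r1}-uH_{r2}$ lies in the Doppler band of User 1. The same $u$ serves for all $r$, so additional antennas do not help to tell $x_2$ from $x_2+ux_1$.

For example, let $n_{\rm r}=3$ and $\mu_1=1/6$. The sum pre-log is $2$ when $\mu_2=1/6$, and it falls to $11/6$ as $\mu_2\to0$.

### B. Comparison with Pilot-Aided Transmission

Sampling every fading process at its Nyquist rate with orthogonal pilots, as in [1], occupies a fraction $\sigma$ of the time. This leaves at most $n_s(1-\sigma)$ to User $s$, which is strictly less than $d_s^*$. Such training is therefore suboptimal for every user under the hypotheses of Theorem 2.

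If instead $n_{\rm r}\le n_{\rm t}$, Theorem 3 gives the sum pre-log $n_{\rm r}(1-\sigma')+O(\mu_1^2)$, where $\sigma'$ is the total spread of the $n_{\rm r}$ slowest transmit antennas. In this case the training overhead is unavoidable to first order.

### C. Typical Values

In the indoor and urban scenarios of [1, Table I], $\mu_1\le1/125$. Theorems 1 and 2 then apply with one extra receive antenna whenever $n_{\rm t}\le10$, and with $n_{\rm r}\ge3n_{\rm t}$ whenever $n_{\rm t}\le62$.

## IV. Proof of Theorem 1

We first replace the channel by a cyclic one. We then derive inner and outer bounds for arbitrary Doppler spreads, and finally evaluate them for two spreads.

Let $\Lambda=n\log\rho$, with natural logarithms. We write $a\lesssim b$ if

$$\limsup_{\rho\to\infty}\ \limsup_{n\to\infty}\ (a-b)/\Lambda\le0 .$$

Input laws may depend on $n$ and $\rho$. Constants in $O(\cdot)$ depend on neither, and $o(n)$ refers to fixed $\rho$.

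### A. A Cyclic Channel

Number the transmit antennas $i=1,\dots,n_{\rm t}$ in the order of their users. Let $w_i$ be the Doppler spread of antenna $i$, and let $x_i\in\mathbb C^n$ be its input. With products taken entrywise, receive antenna $r$ observes $y_r=\sum_iH_{ri}x_i+z_r$.

Let $e_l(k)=n^{-1/2}e^{\mathrm i2\pi lk/n}$ for $l\in\mathbb Z_n$. Let $\mathcal B_q$ be the span of $\{e_l:|l|\le q\}$, and let $\mathsf P_q$ be the projection onto it. Note that $\mathcal B_q\mathcal B_{q'}\subset\mathcal B_{q+q'}$.

In the *cyclic channel*, the covariance of $H_{ri}$ is replaced by $\mathsf C_i=\sum_lc_{il}e_le_l^\dagger$. Here $c_{il}$ is the average of the spectral density over the interval of length $1/n$ centered at $l/n$. Thus $H_{ri}\in\mathcal B_{q_i}$ with $q_i=\lceil nw_i/2\rceil$.

**Lemma 1.** *For every set $A$ of transmit antennas and every input satisfying the power constraint, passing to the cyclic channel changes $h(Y|X_A)$ by at most $O(n)+o(n)$.*

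*Proof:* See Appendix A. ∎

We work with the cyclic channel from now on. For $X=(x_1,\dots,x_t)$ and integers $k_1,\dots,k_t$, let $\Phi$ have the columns $x_ie_l$ with $|l|\le k_i$, and define

$$D(X;(k_i))=\mathsf E\log\det(I+\Phi\Phi^\dagger).$$

We use three elementary facts.

**(F1)** Appending a column $\phi$ to a matrix $M$ increases $\log\det(I+MM^\dagger)$ by an amount between $0$ and $\log(1+\|\phi\|^2)$. So if $\mathsf E\|x_i\|^2=O(n\rho)$, each column of $\Phi$ contributes at most $\log\rho+O(1)$.

**(F2)** Let $y=\sum_ig_ix_i+z$, where $g_i\in\mathcal B_{k_i}$ and where $\mathsf E\|g_i\|^2$ and $\mathsf E\|z\|^2$ are $O(n)$. Whatever the joint law,

$$h(y|X)\le D(X;(k_i))+O(n).$$

This follows by taking the cross-entropy with $\mathcal{CN}(0,I+\Phi\Phi^\dagger)$, since $y^\dagger(I+\Phi\Phi^\dagger)^{-1}y\le\sum_i\|g_i\|^2+\|z\|^2$. If $g_i\sim\mathcal{CN}(0,\mathsf P_{k_i})$, $z\sim\mathcal{CN}(0,I)$ and $X$ are all independent, then $h(y|X)=D(X;(k_i))+n\log\pi e$.

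**(F3)** The step functions defined by $(c_{il})_l$ converge in $L^1$ to the spectral density. Hence for every $\epsilon>0$ there is a $c>0$ such that, for large $n$, all but $\epsilon n$ of the $c_{il}$ with $|l|\le q_i$ exceed $c$. By (F1), we may therefore replace $\mathsf C_i$ by $\mathsf P_{q_i}$ when lower-bounding a log-determinant in the sense of $\gtrsim$.

Together, these facts give

$$n_{\rm r}D(X;(q_i))\lesssim h(Y|X)\lesssim n_{\rm r}\sigma\Lambda . \tag{7}$$

### B. Achievable Pre-Logs

**Lemma 2.** *Let $0\le m_s\le n_s$ be integers, and put $m=\sum_sm_s$, $\sigma_m=\sum_sm_s\mu_s$ and*

$$d_s^{(m)}=m_s\Big(1-\sum_vm_v\nu_{vs}\Big).$$

1. *If (3) holds with $(m,\sigma_m)$ in place of $(n_{\rm t},\sigma)$, then $d^{(m)}\in\mathcal D$.*
2. *If $m=n_{\rm r}$ and $\sigma_m\le1/(m+1)$, then $\mathcal D$ contains every $d$ with $0\le d\le d^{(m)}$ and $\sum_sd_s\le n_{\rm r}(1-\sigma_m)$.*

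*Proof:* See Appendix B. ∎

### C. Upper Bounds

We randomize the ambiguity of Section III-A. Define recursively

$$\tilde x_j=x_j+\zeta_j+\sum_{i:\,w_i>w_j}u_{ji}\,\tilde x_i , \tag{8}$$

where $\zeta_j\sim\mathcal{CN}(0,I)$ and $u_{ji}\sim\mathcal{CN}(0,\mathsf P_{q_i-q_j})$ are independent of each other and of everything else. Let $\tilde X_s$ collect the $\tilde x_j$ of User $s$. With $j$ any antenna of that user, put

$$\eta_s=h(\tilde X_s|\tilde X_{<s}),\qquad D_s=D\big((\tilde x_i)_{i:\,w_i>w_j};(q_i-q_j)\big),\qquad \tilde D=D(\tilde X;(q_i)).$$

Since $\mathsf E\|\tilde x_j\|^2=O(n\rho)$, we have $0\le\eta_s\lesssim n_s\Lambda$.

**Lemma 3.** *If the inputs come from codes achieving $d\in\mathcal D$, then*

$$d_s\Lambda\lesssim\eta_s-n_sD_s\quad\text{for all }s,\qquad \sum_sd_s\Lambda\lesssim n_{\rm r}(\Lambda-\tilde D). \tag{9}$$

*Moreover, $I(X;Y)\lesssim\sum_s(\eta_s-n_sD_s)$, even for dependent inputs.*

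*Proof:* We first show that $Y$ reveals almost nothing beyond $\tilde X$. Solving (8) for $x_j$ gives

$$y_r=\sum_i\Big(H_{ri}-\sum_{j:\,w_j<w_i}u_{ji}H_{rj}\Big)\tilde x_i+z_r-\sum_jH_{rj}\zeta_j .$$

The coefficient of $\tilde x_i$ lies in $\mathcal B_{q_i}$. So $h(Y|\tilde X)\le n_{\rm r}\tilde D+O(n)$ by (F2).

Next, iterating (8) gives $\tilde x_j=\sum_{i:\,w_i\ge w_j}u'_{ji}(x_i+\zeta_i)$, where $u'_{ji}\in\mathcal B_{q_i-q_j}$ has entries with bounded second moments. Let $y'=\sum_jg_j\tilde x_j+z'$ with fresh $g_j\sim\mathcal{CN}(0,\mathsf P_{q_j})$ and $z'\sim\mathcal{CN}(0,I)$. When $y'$ is written in terms of $X$, the coefficient of $x_i$ lies in $\mathcal B_{q_i}$. The two parts of (F2) thus yield

$$\tilde D\le h(y'|\tilde X,X)\le h(y'|X)\le D(X;(q_i))+O(n).$$

With (7), it follows that $h(Y|X)\gtrsim n_{\rm r}\tilde D$. Since $h(Y)\lesssim n_{\rm r}\Lambda$, Fano's inequality gives the second bound in (9). Since $h(Y|X,\tilde X)=h(Y|X)$, we also obtain

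$$I(X;Y|\tilde X)\lesssim0. \tag{10}$$

Let $X_{-s}$ denote the inputs of the other users. By Fano's inequality and (10),

$$d_s\Lambda\lesssim I(X_s;Y|X_{-s})\lesssim I(X_s;\tilde X|X_{-s})=I(X_s;\tilde X_s|\tilde X_{<s},X_{-s}).$$

The equality holds because $X_s$ enters (8) only through $\tilde X_s$. By (F2), $h(\tilde X_s|\tilde X_{<s},X)\ge n_sD_s$, which proves the first bound in (9). The last claim follows from $I(X;Y)\lesssim I(X;\tilde X)$ and the chain rule. ∎

It remains to show that signals of large entropy have large determinants.

**Lemma 4.** *Let $X=(x_1,\dots,x_t)$ satisfy $\mathsf E\|x_i\|^2=O(n\rho)$ and $h(x_i|x_{<i})\ge0$. Let $(2k_i+1)/n\to\nu_i\in(0,1)$.*

1. *Suppose that the $k_i$ are all equal, so that $\nu_i=\nu$. If $t=1$ or $\nu\le1/(2t+1)$, then*
$$D(X;(k_i))\gtrsim\nu\,h(X).$$
2. *In general, with $\bar\nu=\max_i\nu_i$,*
$$D(X;(k_i))\gtrsim\sum_i\nu_i\,h(x_i|x_{<i})-t(4t+1)\,\bar\nu^2\Lambda .$$

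*Proof:* See Appendix C. ∎

Part 1 relies on the bandlimited structure. Its analogue fails for fading that is constant on blocks of length $1/\nu$. There, a two-antenna input of rank one has $1/\nu+1$ free parameters per block but spans only one dimension.

### D. The Pre-Log Region

For $v\in\mathcal F$, (9) gives $d_v\Lambda\lesssim\eta_v\lesssim n_v\Lambda$. For $s\notin\mathcal F$, we apply Part 1 of Lemma 4 to the signals $\tilde x_i$ of the users in $\mathcal F$ and obtain

$$D_s\gtrsim\nu\sum_{v\in\mathcal F}\eta_v\gtrsim\nu\Lambda\sum_{v\in\mathcal F}d_v .$$

Inserting this in (9) proves that every $d\in\mathcal D$ satisfies (4).

Conversely, (3) remains true when antennas are switched off. Apply Part 1 of Lemma 2 with $m_s=n_s$ for $s\notin\mathcal F$ and $m_v\in\{0,n_v\}$ for $v\in\mathcal F$. This achieves every point with $d_v\in\{0,n_v\}$ for $v\in\mathcal F$ and with equality in the remaining constraints of (4). Those constraints are affine, so time sharing and rate reduction yield the whole region. ∎

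## V. Proof of Theorem 2

The point $d^*$ lies in $\mathcal D$ by Lemma 2, and its coordinates add up to the right-hand side of (5).

For the converse, let $\bar\nu=\mu_1-\mu_K$. If $\bar\nu=0$, the claim follows at once from Lemma 3, so assume $\bar\nu>0$. Put $\delta_v=n_v\Lambda-\eta_v\gtrsim0$.

The determinant $D_s$ involves at most $n_{\rm t}-1$ antennas. Widen all of their bands to $q_1-q_{n_{\rm t}}$, bound the resulting increase by (F1), and apply Part 1 of Lemma 4. This gives

$$D_s\gtrsim\sum_{v:\,\mu_v>\mu_s}\big[\bar\nu\eta_v-n_v(\bar\nu-\nu_{vs})\Lambda\big]\gtrsim\Lambda\sum_vn_v\nu_{vs}-\bar\nu\sum_v\delta_v .$$

Hence

$$\eta_s-n_sD_s\lesssim d_s^*\Lambda-\delta_s+n_s\bar\nu\sum_v\delta_v . \tag{11}$$

Summing over $s$ yields

$$\sum_s(\eta_s-n_sD_s)\lesssim\Lambda\sum_sd_s^*-(1-n_{\rm t}\bar\nu)\sum_v\delta_v .$$

Since $n_{\rm t}\ge2$, we have $n_{\rm t}\bar\nu<1$. Lemma 3 now gives (5), with or without cooperation. If $d$ attains the maximum, then $\sum_v\delta_v\lesssim0$. By (9) and (11), this implies $d\le d^*$, and so $d=d^*$. ∎

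## VI. Proof of Theorem 3

In this section, constants depend only on $n_{\rm t}$ and $n_{\rm r}$. Both regions lie in $\prod_s[0,n_s]$, so we may assume that $\mu_1$ is below such a constant.

*1) Outer bound:* Let $d\in\mathcal D$. By (9), $\eta_v\gtrsim d_v\Lambda$. Part 2 of Lemma 4 therefore gives

$$D_s\gtrsim\Lambda\Big(\sum_v\nu_{vs}d_v-C\mu_1^2\Big),\qquad\tilde D\gtrsim\Lambda\Big(\sum_v\mu_vd_v-C\mu_1^2\Big).$$

Inserting these in (9) shows that $d/(1+C\mu_1^2)\in\mathcal P$.

*2) Inner bound:* By convexity, it suffices to consider a vertex $d$ of $\mathcal P$. At least $K$ constraints are tight at $d$, and no $d_s$ can meet both its lower and its upper bound. So every user, with at most one exception $s_0$, either has $d_s=0$ or meets its individual bound in (6). Put $m_s=0$ or $m_s=n_s$ accordingly. If there is an exception, the sum constraint is tight, and we put $m_{s_0}=n_{\rm r}-\sum_{s\ne s_0}m_s$.

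In both cases $|d_s-m_s|=O(\mu_1)$ for all $s$. Since the $m_s$ are integers, it follows that $0\le m_s\le n_s$ and $m\le n_{\rm r}$. Substituting $m_v$ for $d_v$ on the right-hand sides of (6) gives

$$d_s=d_s^{(m)}+O(\mu_1^2)\quad(s\ne s_0),\qquad\sum_sd_s\le n_{\rm r}(1-\sigma_m)+O(\mu_1^2).$$

If there is an exception, then $m=n_{\rm r}$, and $\nu_{vs}\le\mu_v$ implies $\sum_sd_s^{(m)}\ge n_{\rm r}(1-\sigma_m)$. Hence $d_{s_0}\le d_{s_0}^{(m)}+O(\mu_1^2)$ as well. By Lemma 2, $d$ is within $O(\mu_1^2)$ of $\mathcal D$. ∎

## VII. Conclusion

For slow bandlimited fading and more receive than transmit antennas, we found the capacity pre-log region of the non-coherent MIMO MAC with two Doppler spreads, and the sum pre-log with any number of spreads. The loss relative to the coherent channel is governed by the differences between the spreads. It is borne by the slower users, and no number of receive antennas removes it.

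With three or more distinct spreads, or with $n_{\rm r}\le n_{\rm t}$, we determined the full region only up to a second-order term. Its exact form remains open. Our scheme also uses joint decoding, and we do not know whether a receiver as simple as that of [1] can attain the same region.

## Appendix A: Proof of Lemma 1

Let $\mathsf K_i$ be the Toeplitz covariance matrix of $H_{ri}$. The trace norm of $\mathsf K_i-\mathsf C_i$ is $o(n)$. For a trigonometric-polynomial density this holds because the two matrices differ by a matrix of bounded rank and norm plus one of vanishing norm. It extends to all densities because $\mathsf K_i/n$ and $\mathsf C_i/n$ are linear in the density, with trace norm at most its $L^1$ norm.

The Powers–Størmer inequality [13] states that $\|\mathsf K^{1/2}-\mathsf C^{1/2}\|_F^2$ is at most the trace norm of $\mathsf K-\mathsf C$. So the two fading vectors can be coupled with $\mathsf E\|H_{ri}-H'_{ri}\|^2=o(n)$. By the Cauchy–Schwarz inequality, the noiseless outputs then satisfy $\mathsf E\|S-S'\|_1=o(n)$.

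Let $[S]$ be $S$ rounded to Gaussian integers, and let $\mathsf H$ denote Shannon entropy. Both $\mathsf H([S]\,|\,S+Z)$ and $I(S;S+Z\,|\,[S],X_A)$ are $O(n)$. Therefore

$$h(S+Z|X_A)=\mathsf H([S]\,|\,X_A)+O(n),$$

and likewise for $S'$. The two discrete entropies differ by at most $\mathsf H([S]-[S'])=O(n+\mathsf E\|S-S'\|_1)$. ∎

## Appendix B: Proof of Lemma 2

Discard the inactive antennas and write $\sigma$ for $\sigma_m$. In view of (2), we lower-bound $I(X_A;Y|X_{A^c})$ for each nonempty set $A$ of transmit antennas. We use only $\bar r\le n_{\rm r}$ receive antennas, where $\bar r$ may depend on $A$.

*1) Linearization:* Let $G\sim\mathcal{CN}(0,I_N)$, and let $F$ be a complex polynomial map of degree two whose Jacobian satisfies $JJ^\dagger\succeq I$. We claim that

$$h(F(G))\ge\mathsf E\log\det JJ^\dagger-3N\log2 . \tag{12}$$

Let $\mathcal I$ index the maximal minor of $J$ of largest modulus. Then $\mathsf H(\mathcal I)\le N\log2$, and the Cauchy–Binet formula gives $|\det J_{\mathcal I}|^2\ge2^{-N}\det JJ^\dagger$. For fixed $\mathcal I$, Bézout's theorem shows that each point has at most $2^N$ nonsingular preimages under $G\mapsto(F(G),G_{\mathcal I^c})$. Changing variables thus gives

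$$h(F(G),G_{\mathcal I^c}|\mathcal I)\ge h(G|\mathcal I)+\mathsf E\log|\det J_{\mathcal I}|^2-N\log2 .$$

Now (12) follows from $h(G_{\mathcal I^c}|\mathcal I)\le N\log\pi e=h(G)$.

Given $X_{A^c}$, the output is such a map of the $O(n)$ standard Gaussians that generate the fading, $X_A$ and the noise. Hence $h(Y|X_{A^c})\ge\mathsf E\Psi-O(n)$, where

$$\Psi=\log\det\Big(I+\rho\,\mathbb H_A\mathbb H_A^\dagger+I_{\bar r}\otimes\sum_i\operatorname{diag}(x_i)\,\mathsf C_i\operatorname{diag}(x_i)^\dagger\Big)$$

and $\mathbb H_A$ maps $(\xi_j)_{j\in A}$ to $(\sum_{j\in A}H_{rj}\xi_j)_r$.

*2) Specialization:* By the Cauchy–Binet formula, $\Psi=\log\|P\|^2$, where $P$ is a vector of polynomials in the inputs and the fading. This allows two simplifications.

First, $P$ has degree at most $\bar r$ in each input symbol. For a scalar $G\sim\mathcal{CN}(0,1)$, we have $\mathsf E\log|G-a|\ge\log|\zeta-a|-O(1)$, uniformly in $a\in\mathbb C$ and $|\zeta|=1$. Regard $P$ as a function of one symbol, project it onto the direction of $P(\sqrt\rho\,\zeta)$, and factor the resulting polynomial. This shows that fixing the symbol to $\sqrt\rho\,\zeta$ increases $\mathsf E\Psi$ by at most $O(1)$. At a total cost of $O(n)$, we may thus set $x_i=\sqrt{\rho n}\,e_{l_i}$ for any $l_i$. This moves the band of antenna $i$ to any desired open arc $I_i\subset\mathbb R/\mathbb Z$ of length $w_i$. By (F3), we may take the spectrum to be flat on that arc.

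Second, $\Psi$ is subharmonic in each Fourier coefficient of each $H_{rj}$. These coefficients are independent and circularly symmetric. Setting any of them to zero therefore does not increase $\mathsf E\Psi$.

*3) A determinant bound:* A *pattern* consists of the following.

- A bipartite forest joining each $j\in A$ to a nonempty set $N_j$ of receive antennas.
- Real numbers $a_r$ with $|a_r-a_{r'}|\le w_j$ whenever $r,r'\in N_j$.
- Disjoint arcs $I_i$ as above, with union $\Omega$.
- Finite unions of arcs $\Omega_r\subset\Omega-a_r$ such that, for every $\lambda$, the indicator vectors $\mathbf 1_{N_j}$ ($j\in A$) together with the $\mathbf 1_{\{r\}}$ ($\lambda\in\Omega_r$) are linearly independent.

We claim that every pattern gives

$$I(X_A;Y|X_{A^c})\gtrsim\Lambda\Big(|A|+\sum_r|\Omega_r|-\bar r\sigma\Big). \tag{13}$$

Fix $\epsilon>0$, and choose $b_j$ with $|a_r+b_j|\le w_j/2$ for all $r\in N_j$. For $r\in N_j$, keep only the Fourier coefficients of $H_{rj}$ whose frequency $l/n$ is within $\epsilon$ of $a_r+b_j$. Set all other fading coefficients to zero. Then

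$$H_{rj}(k)=g_{rj}(k)\,e^{\mathrm i2\pi k(\lfloor na_r\rfloor+\lfloor nb_j\rfloor)/n},$$

where $g_{rj}\in\mathcal B_{\epsilon n+2}$ has Gaussian entries whose variance lies in $[c_\epsilon,1]$ for some $c_\epsilon>0$. Unitary row and column operations remove the exponentials and move the band of receive antenna $r$ to $\Omega-a_r$.

Because the graph is a forest, there are monomials $\gamma_r$ and $\tau_j$ in the $g_{rj}$ with $\gamma_rg_{rj}=\tau_j$ on every edge. They are found by solving outward from a root and clearing denominators. Multiply the rows of receive antenna $r$ by $\gamma_r$. This increases $\mathsf E\Psi$ by at most $O(n)$. Indeed, for diagonal $\gamma$ and $B\succeq0$, expansion in principal minors gives

$$\det(I+\gamma B\gamma^\dagger)\le\det(I+B)\prod_k\max(1,|\gamma_k|^2).$$

Now keep all $n|A|$ columns coming from $\mathbb H_A$. For each $r$, also keep the columns $\sqrt\rho\,\gamma_re_l$ for which $l/n$ lies so far inside $\Omega_r$ that $\gamma_re_l$ has all its frequencies in $\Omega_r$. There are $n(|\Omega_r|-O(\epsilon))$ such columns.

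The retained columns form a matrix $\sqrt\rho\,\mathsf N\mathsf B$. Here $\mathsf B$ is block diagonal with blocks $\operatorname{diag}(\tau_j)$ and $\operatorname{diag}(\gamma_r)U_r$, where $U_r$ consists of the retained $e_l$. The map $\mathsf N$ sends $((\xi_j),(v_r))$, with $v_r$ having its frequencies in $\Omega_r$, to $(v_r+\sum_{j:\,r\in N_j}\xi_j)_r$. At each frequency, $\mathsf N$ acts by one of finitely many injective matrices. Its smallest singular value is therefore bounded away from zero.

For any matrix $U$ formed by $p$ of the vectors $e_l$, and any positive $a\in\mathbb R^n$,

$$\log\det\big(U^\dagger\operatorname{diag}(a)U\big)\ge\frac pn\sum_k\log a_k . \tag{14}$$

This follows by applying Jensen's inequality to each eigenvalue, since $UU^\dagger$ has constant diagonal $p/n$. By (14), $\mathsf E\log\det\mathsf B^\dagger\mathsf B\ge-O(n)$ for fixed $\epsilon$. Hence $\mathsf E\Psi\gtrsim\Lambda(|A|+\sum_r|\Omega_r|-O(\epsilon))$. Letting $\epsilon\to0$ and using (7) proves (13).

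*4) Three patterns:*

*Path.* Suppose that $(m+1)\sigma\le1$ and $|A|<n_{\rm r}$, and write $A=\{j_1,\dots,j_{|A|}\}$. Use receive antennas $0,\dots,|A|$, with $N_{j_r}=\{r-1,r\}$, $a_0=0$ and $a_r=a_{r-1}+w_{j_r}$. Place the arcs so that the sets $I_i-[0,\sigma]$ are disjoint.

The vectors $\mathbf 1_{N_j}$ span the orthogonal complement of $(1,-1,1,\dots)$. So the $\Omega_r$ may be chosen to partition $\bigcup_r(\Omega-a_r)$, which has measure $\sum_i\big(w_i+\sum_{j\in A}\min(w_i,w_j)\big)$. Then (13) becomes

$$I(X_A;Y|X_{A^c})\gtrsim\Lambda\sum_{j\in A}\Big(1-\sum_i\max(w_i-w_j,0)\Big). \tag{15}$$

*Stars.* Suppose that $\sigma<1$ and $n_{\rm r}\ge m+m/(1-\sigma)$. Separate the arcs by gaps of length $g=(1-\sigma)/m$. Give each $j\in A$ its own $\lceil w_j/g\rceil+1$ receive antennas, with the $a_r$ equally spaced from $0$ to $w_j$. This uses at most $2m+\sigma/g\le n_{\rm r}$ antennas.

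The spacing is at most $g$. So if the points $\lambda+a_r$, $r\in N_j$, all lie in $\Omega$, they lie in a single arc. Hence $E_j=\bigcap_{r\in N_j}(\Omega-a_r)$ has measure $\sum_i\max(w_i-w_j,0)$. Take $\Omega_r=\Omega-a_r$, but remove $E_j$ for one $r$ in each $N_j$. Again (13) gives (15).

*Matching.* Suppose that $|A|=m=n_{\rm r}$. Take $N_j=\{j\}$ and $\Omega_r=\emptyset$. Then (13) gives $I(X;Y)\gtrsim\Lambda n_{\rm r}(1-\sigma)$.

By (2), the first two patterns prove Part 1. The path for proper subsets $A$ and the matching for the full set prove Part 2. ∎

## Appendix C: Proof of Lemma 4

Let $\xi_l\in\mathbb C^t$ have entries $\xi_l(i)=e_l^\dagger x_i$. The column $x_ie_a$ of $\Phi$ then has Fourier coefficients $n^{-1/2}\xi_{l-a}(i)$. Put $p=\max_i(2k_i+1)$.

### Part 1

If $t=1$, then (14) gives $D\ge\frac pn\sum_k\mathsf E\log(1+|x_1(k)|^2)$. Taking the cross-entropy with the density $\frac\epsilon\pi(1+|x|^2)^{-1-\epsilon}$, where $\epsilon=1/\log\rho$, shows that this sum is $\gtrsim h(X)$. This proves the claim for $t=1$.

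For general $t$, let $v_l$ stack $\xi_l,\xi_{l-1},\dots,\xi_{l-p+1}$. Then $D=\mathsf E\log\det\Gamma$, where

$$\Gamma=I+\frac1n\sum_{l\in\mathbb Z_n}v_lv_l^\dagger$$

is block Toeplitz, with blocks $c_{b-a}$ for $0\le a,b<p$. We shall describe $X$ by first giving a coarse version of $\Gamma$ and then predicting the $\xi_l$ linearly.

We use the following standard facts on positive definite block Toeplitz matrices [14], [15]. All integrals are over $\theta\in[0,1]$.

**(P1)** For $0\le j<p$, consider the $t\times pt$ matrices $a$ whose first block is $I$ and whose last $p-1-j$ blocks vanish. One of them, the prediction-error filter $a_j$, minimizes $a\Gamma a^\dagger$ in the semidefinite order. Let $\kappa_j$ be the minimum and $\beta_j=\log\det\kappa_j$. The $\beta_j$ are nonincreasing and add up to $\log\det\Gamma$.

**(P2)** For $1\le j<p$, we can write $c_j=\hat c_j+\kappa_{j-1}^{1/2}\alpha_j(\kappa'_{j-1})^{1/2}$, where $\hat c_j$, $\kappa_{j-1}$ and $\kappa'_{j-1}$ depend only on $c_0,\dots,c_{j-1}$. Moreover, $\det\kappa'_{j-1}=\det\kappa_{j-1}$ and $\beta_j-\beta_{j-1}=\log\det(I-\alpha_j\alpha_j^\dagger)$, with $\|\alpha_j\|<1$.

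**(P3)** There is a continuous positive definite function $W$, the maximum-entropy spectrum, with $\Gamma=\int\mathsf eW\mathsf e^\dagger$ and $\int\log\det W=\beta_{p-1}$. Here $\mathsf e(\theta)$ stacks the blocks $e^{-\mathrm i2\pi a\theta}I$, $0\le a<p$.

**(P4)** A block Toeplitz matrix with $k$ block rows and continuous positive definite symbol $V$ has log-determinant at least $k\int\log\det V$.

Write $\beta=\beta_{p-1}$. Since $\Gamma\succeq I$, we have $0\le p\beta\le\log\det\Gamma$. Also, $\mathsf E\beta\le\mathsf E\beta_0=O(\log\rho)$.

*1) The coarse version:* Let $\mathcal T$ be the real space of Hermitian block Toeplitz matrices, with squared norm $\sum_{|j|<p}\|c_j\|_F^2$. Its dimension is $N=t^2(2p-1)$. Define

$$\Xi=\frac1p\Gamma^{-1}+a_0^\dagger\kappa_0^{-1}a_0+a_{p-1}^\dagger\kappa_{p-1}^{-1}a_{p-1},\qquad\mathcal M=\{\Delta\in\mathcal T:\Delta\succeq0,\ \operatorname{tr}\Xi\Delta\le1\}.$$

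Given $X$, draw $\Delta$ uniformly from the convex body $\mathcal M$ and set $\tilde\Gamma=\Gamma+\Delta$. Quantities derived from $\tilde\Gamma$ carry a tilde. By (P1) and the bound $\log\det(B+B')\le\log\det B+\operatorname{tr}B^{-1}B'$,

$$\log\det\tilde\Gamma\le\log\det\Gamma+p,\qquad\tilde\beta_{p-1}\le\beta+1,\qquad\tilde c_0\preceq2c_0 . \tag{16}$$

*2) The volume of $\mathcal M$:* Put $\omega=\operatorname{tr}(\Xi\,\mathsf eW\mathsf e^\dagger)$ and $V=W/\omega$. Since $\int\omega=\operatorname{tr}\Xi\Gamma=3t$, Jensen's inequality gives

$$\int\log\det V\ge\beta-t\log3t .$$

For Hermitian-valued $M\in L^2$, define

$$L(M)=\int\mathsf e\,V^{1/2}MV^{1/2}\,\mathsf e^\dagger\in\mathcal T .$$

The matrix $V^{1/2}\mathsf e^\dagger\Xi\,\mathsf eV^{1/2}$ is positive semidefinite with trace one. Hence $L(M)\in\mathcal M$ whenever $M\succeq0$ and $\int\|M\|_F^2\le1$. Splitting $M$ into its positive and negative parts shows that $\mathcal M-\mathcal M$ contains the image of the unit ball under $L$. This image is an ellipsoid whose volume is $(\det LL^*)^{1/2}$ times that of the unit ball in $\mathbb R^N$.

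Identify $\mathcal T$ with the Hermitian-valued trigonometric polynomials $Q$ of degree less than $p$. The quadratic form of $LL^*$ is then $\int\operatorname{tr}(QVQV)$. Its complexification is the block Toeplitz matrix with $2p-1$ block rows and symbol $V^{\mathsf T}\otimes V$. By (P4),

$$\log\det LL^*\ge2t(2p-1)\int\log\det V .$$

The Rogers–Shephard inequality [16] gives $\operatorname{vol}(\mathcal M-\mathcal M)\le4^N\operatorname{vol}\mathcal M$. The unit ball has log-volume $-\frac N2\log N+O(N)$. We conclude that

$$h(\tilde\Gamma|X)\gtrsim2tp\,\mathsf E\beta-t^2p\log p . \tag{17}$$

*3) The entropy of $\tilde\Gamma$:* The map $\tilde\alpha_j\mapsto\tilde c_j$ in (P2) has real Jacobian $e^{2t\tilde\beta_{j-1}}$, and all $\tilde\beta_j$ are nonnegative. The chain rule thus gives

$$h(\tilde\Gamma)\le h(\tilde c_0)+2t\,\mathsf E\log\det\tilde\Gamma+\sum_{j=1}^{p-1}h(\tilde\alpha_j)+O(n).$$

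By (16), $h(\tilde c_0)\le O(\log\rho)$. By (P2), $\sum_j\|\tilde\alpha_j\|_F^2\le\tilde\beta_0$, whose mean is $O(\log\rho)$. The Gaussian maximum-entropy bound therefore yields

$$\sum_jh(\tilde\alpha_j)\le-t^2(p-1)\log(p-1)+O(n\log\log\rho).$$

When we subtract (17), the terms of order $p\log p$ cancel. Using (16), we obtain

$$I(X;\tilde\Gamma)\lesssim2t\,(D-p\,\mathsf E\beta). \tag{18}$$

*4) Prediction:* Let $l_0$ be uniform on $\mathbb Z_n$ and independent of $(X,\tilde\Gamma)$. For $0\le j<n$, put $j'=\min(j,p-1)$ and $\varepsilon_j=\tilde a_{j'}v_{l_0+j}$. Given $(\tilde\Gamma,l_0)$, the map from $(\xi_{l_0+j})_j$ to $(\varepsilon_j)_j$ is triangular with unit diagonal. Averaging over $l_0$ gives

$$\mathsf E[\varepsilon_j\varepsilon_j^\dagger\mid X,\tilde\Gamma]=\tilde a_{j'}(\Gamma-I)\tilde a_{j'}^\dagger\preceq\tilde\kappa_{j'} .$$

Hence, by (16),

$$h(X|\tilde\Gamma)\le\sum_{j=0}^{n-1}\mathsf E\tilde\beta_{j'}+O(n)\le D+(n-p)\,\mathsf E\beta+O(n).$$

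Adding (18) yields

$$h(X)\lesssim n\,\mathsf E\beta+(2t+1)(D-p\,\mathsf E\beta).$$

The last bracket is nonnegative, so $2t+1$ may be replaced by $1/\nu$. Since $p/n\to\nu$, it follows that $h(X)\lesssim D/\nu$.

### Part 2

Fix $i$. Let $v_l$ now list $\xi_{l-j}(i)$ for $0<j<p$, together with $\xi_{l-j}(i')$ for $i'<i$ and $|j|<p$. It has $N_0\le2tp$ entries. Define

$$E_i=\min_b\Big\{1+\|b\|^2+\frac1n\sum_l|\xi_l(i)-b^{\mathsf T}v_l|^2\Big\}.$$

Order the columns $x_ie_a$ of $\Phi$ by increasing $i$ and then by decreasing $a$. The determinant $\det(I+\Phi^\dagger\Phi)$ is the product of the successive Schur complements. For a column of antenna $i$, the Schur complement is a minimum of the above form with fewer regressors. Hence

$$D\ge\sum_i(2k_i+1)\,\mathsf E\log E_i . \tag{19}$$

Let $b$ be the minimizer and $M=\lceil1+\|X\|^2/n\rceil$, so that $\|b\|^2\le E_i\le M$. Form $\tilde b$ by adding independent Gaussian noise of variance $1/(N_0M)$ to each entry of $b$. Put $\Theta=(M,\lceil E_i\rceil,\tilde b)$. The two integers have entropy $O(\log\rho)$, so

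$$I(X;\Theta)\le O(\log\rho)+N_0\,\mathsf E\log(1+M^2)\lesssim4t\bar\nu\Lambda .$$

Given $X$, the residuals $\xi_l(i)-\tilde b^{\mathsf T}v_l$ have expected total energy at most $nE_i$. Given $(\Theta,x_{<i})$, replace each $\xi_l(i)$ with $p\le l<n$ by its residual; this map is triangular with unit diagonal. Bound the entropy of the first $p$ coefficients by the power constraint, and that of the residuals by the cross-entropy with $\mathcal{CN}(0,\lceil E_i\rceil)$. This gives

$$h(x_i|x_{<i},\Theta)\le p\log\rho+n\,\mathsf E\log E_i+O(n).$$

Thus $h(x_i|x_{<i})\lesssim n\,\mathsf E\log E_i+(4t+1)\bar\nu\Lambda$. Multiplying by $\nu_i$, summing over $i$ and using (19) completes the proof. ∎
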